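\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in \advance\evensidemargin by -.6in

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem*{example}{Example}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\bc}{\mathbb C}\newcommand{\bz}{\mathbb Z}\newcommand{\br}{\mathbb R}
\newcommand{\bU}{\mathbf U}\newcommand{\bI}{\mathbf I}\newcommand{\bJ}{\mathbf J}
\newcommand{\bs}{\mathbf s}\newcommand{\bt}{\mathbf t}\newcommand{\bm}{\mathbf m}\newcommand{\bi}{\mathbf i}
\newcommand{\cA}{\mathcal A}\newcommand{\cE}{\mathcal E}\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
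\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\ch}{ch}

\begin{document}
\title[PBW degenerations in type II]{PBW degenerations of Kac modules for Lie superalgebras of type II}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every basic classical Lie superalgebra of type II, including the series $B(m,n)$ and $D(m,n)$, we show that the PBW degenerate Kac module is free over the PBW degenerate module of the second even factor, provided that the highest weight satisfies an explicit bound. A basis is given by the lattice points of a truncated marked chain polytope. We determine the additional relations and prove that the bound is optimal for typical weights. We also show that the Cartan component property of PBW degenerate modules fails for the Lie algebra $E_7$.
\end{abstract}
\maketitle

\section{Introduction}
The PBW filtration turns a highest weight module $V(\lambda)$ into a graded module $\gr V(\lambda)$ over the symmetric algebra of $\lie n^-$. Feigin, Fourier and Littelmann described this module for the Lie algebras of types $A$ and $C$ \cite{FFL1,FFL2}, and Fourier and Kus carried the theory over to Lie superalgebras \cite{FK}. The main theorems of \cite{FK} concern typical weights in type I and for $\lie{osp}(1,2n)$. They provide polytopes $P(\lambda)$, with sets of lattice points $S(\lambda)$, such that the following holds.
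\begin{enumerate}[(i)]
\item $P(\lambda+\mu)\subseteq P(\lambda)+P(\mu)$ and $S(\lambda+\mu)\subseteq S(\lambda)+S(\mu)$.
\item The monomials with exponents in $S(\lambda)$ form a basis of $\gr V(\lambda)$.
\item The Cartan map $\gr V(\lambda+\mu)\to\gr V(\lambda)\otimes\gr V(\mu)$ is injective.
\item The annihilator of $\gr V(\lambda)$ is generated by the spaces $\bU(\lie n^+)\circ x_{-\alpha}^{\lambda(h_\alpha)+1}$, where $\alpha$ runs over the even positive roots.
\end{enumerate}
For $D(2,1;\alpha)$, $G(3)$ and $F(4)$, bases as in (ii) are given in \cite{FK} for typical weights above a certain bound. The series $B(m,n)$ with $m\geq1$ and $D(m,n)$ are left open there; a reduction to orthogonal Lie algebras is announced, without a statement or proof. Since then, Ahmad has used such bases to degenerate flag supermanifolds \cite{A}, and Ahmad and Enugandla have constructed bases for a class of covariant $\lie{gl}(m|n)$--modules \cite{AE}. We know of no corresponding result for the two open series.

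Here we treat all Lie superalgebras $\lie g$ of type II. Their even part is $\lie{sp}_{2n}\oplus\lie g'$ and their odd part is $\bc^{2n}\otimes\bc^M$. For $\lie g=\lie{osp}(M,2n)$ we have $\lie g'=\lie{so}_M$. A dominant weight is a pair $\lambda=(\kappa,\lambda')$ of a partition $\kappa=(\kappa_1\geq\dots\geq\kappa_n\geq0)$ and a dominant integral weight $\lambda'$ of $\lie g'$. We call it \emph{admissible} if
$$\kappa_n\geq M-1,\qquad\text{or if }\ \lie g=\lie{osp}(M,2n)\ \text{ and }\ \lambda'=0.$$
Admissible weights form a semigroup, and they may be atypical. We therefore work with the Kac module $K(\lambda)$, which equals $V(\lambda)$ for typical $\lambda$. Primes refer to $\lie g'$, so that $\gr V'(\lambda')=S(\lie n'^-)/\bI'(\lambda')$ is a commutative ring. In Definition~\ref{poly} we attach to $\kappa$ an explicit polytope $P(\kappa)$ with lattice points $S(\kappa)$. Its coordinates correspond to the positive roots of $\lie g$ which are not roots of $\lie g'$.

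\begin{thm}\label{main}
Let $\lie g$ be of type II and let $\lambda=(\kappa,\lambda')$ and $\mu=(\tau,\mu')$ be admissible.
\begin{enumerate}
\item $P(\kappa)$ is a lattice polytope with the integer decomposition property. Moreover, $P(\kappa+\tau)\subseteq P(\kappa)+P(\tau)$ and $S(\kappa+\tau)\subseteq S(\kappa)+S(\tau)$.
\item $\gr K(\lambda)$ is a free module over $\gr V'(\lambda')$ with basis $\{x^{\bs}v_\lambda:\bs\in S(\kappa)\}$.
\item The Cartan map $\gr K(\lambda+\mu)\to\gr K(\lambda)\otimes\gr K(\mu)$ is injective if and only if the Cartan map of $\lie g'$ for $\lambda',\mu'$ is injective.
\item The annihilator of $\gr K(\lambda)$ is generated by $\bI'(\lambda')$ and the spaces $\bU(\lie n^+)\circ x_{-\alpha}^{\lambda(h_\alpha)+1}$, where $\alpha$ runs over the positive roots of $\lie{sp}_{2n}$.
\end{enumerate}
\end{thm}

Together with the known results for $\lie g'$ this has the following consequence.

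\begin{cor}
For the Kac modules of admissible highest weight, and in particular for the typical modules with $\kappa_n\geq M-1$, we have:
\begin{enumerate}
\item Statements {\rm(i)--(iv)} hold for $\lie{osp}(M,2n)$ with $3\leq M\leq6$ and any $n$, for $D(2,1;\alpha)$ and for $G(3)$.
\item Statements {\rm(i)--(iii)} hold for $\lie{osp}(7,2n)$, $\lie{osp}(8,2n)$ and $F(4)$.
\item Statements {\rm(i)--(iv)} hold for every $\lie{osp}(M,2n)$ of type II if $\lambda'=\mu'=0$.
\end{enumerate}
\end{cor}

One would like to have (i)--(iv) for all typical weights. For $M\geq3$ there are typical weights with any value of $\kappa_n$ between $\lfloor M/2\rfloor$ and $M-2$. Our second result shows that the extension to these weights is false, and that $M-1$ is the exact threshold.

\begin{thm}\label{sharp}
Let $\lie g$ be of type II.
\begin{enumerate}
\item If $V(\lambda)$ is finite--dimensional and typical with $\kappa_n<M-1$, then statement {\rm(iv)} fails for $\lambda$, and so do parts {\rm(2)} and {\rm(4)} of Theorem~\ref{main}.
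\item For $\lie g=B(m,n)$ with $m,n\geq1$ there are weights $\lambda=\mu$, with $\lambda$ and $2\lambda$ typical, for which {\rm(iii)} fails and no choice of monomial bases satisfies {\rm(i)}.
\end{enumerate}
\end{thm}

The condition on $\lie g'$ in Theorem~\ref{main}(3) is not a general property of simple Lie algebras: we show in the appendix that the Cartan map of $E_7$ for the pair $(\varpi_2,\varpi_2)$ is not injective. Counterexamples for Demazure modules were found by Makhlin \cite{M2}; we know of no earlier one for simple modules.

Two problems are not solved here. We do not determine $\gr V'(\lambda')$ for $\lie{so}_M$ with $M\geq9$, which is a purely even question; see \cite{BK} for partial results. We also give no basis for the typical weights with $\kappa_n<M-1$.

Our polytope contains the type $C$ polytope of \cite{FFL2} as a face. It is a marked chain polytope \cite{ABS} truncated in the odd directions. Such a truncation, with the same rule for odd roots in a common column, appears for $\lie{gl}(m|n)$ in \cite{AE}. The plan of combining a straightening law with a Minkowski decomposition is that of \cite{FFL1,FFL2,FK}, and the multiplication of least terms goes back to Vinberg (see \cite{G2,FFL3}).

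Section~\ref{s2} fixes the notation and computes the dimension of $K(\lambda)$. Theorem~\ref{main} is proved in Section~\ref{s3} for $\lie{osp}(M,2n)$ and in Section~\ref{s4} for the exceptional superalgebras, where we also deduce the corollary. Section~\ref{s5} contains the proof of Theorem~\ref{sharp}, and Section~\ref{s6} is the appendix on $E_7$.

\section{Lie superalgebras of type II, Kac modules and the PBW filtration}\label{s2}

\subsection{}
We work over $\bc$ and use the distinguished Borel subalgebra $\lie b=\lie h\oplus\lie n^+$ of \cite{K}. The distinguished grading of a superalgebra of type II is $\lie g=\lie g_{-2}\oplus\dots\oplus\lie g_2$, where
$$\lie g_{\bar0}=\lie s\oplus\lie g',\quad \lie s=\lie{sp}_{2n}=\lie g_{-2}\oplus\lie{gl}_n\oplus\lie g_2,\quad \lie g_0=\lie{gl}_n\oplus\lie g',\quad \lie g_{-1}\cong(\bc^n)^*\otimes\bc^M.$$
The possible cases are the following.
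\begin{center}
\begin{tabular}{l|cccc}
$\lie g$ & $\lie{osp}(M,2n)$, $M\neq0,2$ & $D(2,1;\alpha)$ & $G(3)$ & $F(4)$\\ \hline
$\lie g'$ & $\lie{so}_M$ & $\lie{sl}_2\oplus\lie{sl}_2$ & $G_2$ & $\lie{so}_7$\\
$(n,M)$ & $(n,M)$ & $(1,4)$ & $(1,7)$ & $(1,8)$
\end{tabular}
\end{center}
The positive roots of $\lie s$ are $\delta_a\pm\delta_b$ for $a<b$, and $2\delta_a$. We identify $\kappa$ with $\sum\kappa_i\delta_i$, and we put $\kappa_{n+1}=0$ and $\varpi_k=\delta_1+\dots+\delta_k$. The simple highest weight modules of $\lie{gl}_n$, $\lie s$, $\lie g'$ and $\lie g$ are denoted by $L(\cdot)$, $V_{\lie s}(\cdot)$, $V'(\cdot)$ and $V(\cdot)$. A weight $\lambda$ is typical if $(\lambda+\rho,\beta)\neq0$ for all isotropic roots $\beta$, where
\begin{equation}\label{rho}
\rho=\sum_{i=1}^n\big(n-i+1-\tfrac M2\big)\delta_i+\rho'.
\end{equation}

\subsection{}
For a dominant weight $\lambda=(\kappa,\lambda')$ let $\Ind(\lambda)=\bU(\lie g)\otimes_{\bU(\lie g_{\geq0})}(L(\kappa)\otimes V'(\lambda'))$. Every finite--dimensional module generated by a highest weight vector of weight $\lambda$ is a quotient of $\Ind(\lambda)$. Let $c_\eta$ be the multiplicity of $L(\eta)$ in the $\lie{gl}_n$--module $\Lambda(\lie g_{-1})\otimes L(\kappa)$, and put
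$$d(\kappa)=\sum_{\nu\text{ a partition}}c_\nu\dim V_{\lie s}(\nu).$$
The next lemma is an algebraic form of the usual Bott--Borel--Weil argument for supergroups \cite{P}.

\begin{lem}\label{dim}
The module $\Ind(\lambda)$ has a largest finite--dimensional quotient $K(\lambda)$. If $\kappa_n\geq M-1$, then $\dim K(\lambda)=d(\kappa)\dim V'(\lambda')$.
\end{lem}
\begin{proof}
Filter $\Ind(\lambda)$ by the number of factors from $\lie g_{-1}$. Refining this, we get a finite filtration by $\lie s$--submodules whose quotients are the parabolic Verma modules $Z(\eta)=\bU(\lie s)\otimes_{\bU(\lie{gl}_n\oplus\lie g_2)}L(\eta)$, each occurring $c_\eta\dim V'(\lambda')$ times. Note that $\dim\Hom_{\lie s}(Z(\eta),V_{\lie s}(\nu))=\delta_{\eta,\nu}$.

Let $X$ be the intersection of the kernels of all $\lie s$--maps $\varphi:\Ind(\lambda)\to E$ with $E$ finite--dimensional. Its codimension is the finite number
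$$\sum_\nu\dim V_{\lie s}(\nu)\cdot\dim\Hom_{\lie s}(\Ind(\lambda),V_{\lie s}(\nu)).$$
If $\varphi$ is such a map, then so is $v\mapsto(x\mapsto\varphi(xv))$, with target $\Hom(\lie g,E)$. Hence $X$ is a $\lie g$--submodule, and $K(\lambda)=\Ind(\lambda)/X$ is the largest finite--dimensional quotient.

In the category of $\lie s$--modules which are locally finite and semisimple over $\lie{gl}_n$ we have
$$\Ext^1(Z(\eta),V_{\lie s}(\nu))=\Hom_{\lie{gl}_n}\big(L(\eta),H^1(\lie g_2,V_{\lie s}(\nu))\big).$$
By Kostant's theorem \cite{Ko}, $H^1(\lie g_2,V_{\lie s}(\nu))=L(\nu_1,\dots,\nu_{n-1},-\nu_n-2)$. If $\kappa_n\geq M-1$ and $c_\eta\neq0$, then $\eta_n\geq\kappa_n-M\geq-1$, so this $\Ext$ group vanishes. Therefore $\Hom_{\lie s}(\Ind(\lambda),V_{\lie s}(\nu))$ has dimension $c_\nu\dim V'(\lambda')$.
\end{proof}

We call $K(\lambda)$ the Kac module. We use three results of Kac \cite[Proposition 2.3 and Theorem 1]{K}. For dominant $\lambda$ with $\kappa_n\geq\lfloor M/2\rfloor$, the module $V(\lambda)$ is finite--dimensional. If $V(\lambda)$ is finite--dimensional and typical, then $K(\lambda)=V(\lambda)$. In that case
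\begin{equation}\label{char}
\ch V(\lambda)=\frac{\prod_{\beta\in R^+_{\bar1}}(1+e^{-\beta})}{\prod_{\alpha\in R^+_{\bar0}}(1-e^{-\alpha})}\sum_{w}\operatorname{sgn}(w)\,e^{w(\lambda+\rho)-\rho},
\end{equation}
where $w$ runs over the Weyl group of $\lie g_{\bar0}$.

\subsection{}
Let $\cA=S(\lie n^-_{\bar0})\otimes\Lambda(\lie n^-_{\bar1})$ and $\cA'=S(\lie n'^-)$. The graded space associated to the filtration $\bU(\lie n^-)_{\leq r}v_\lambda$ is $\gr K(\lambda)=\cA/\bI(\lambda)$ for a homogeneous ideal $\bI(\lambda)$. The action of $\lie n^+$ on $\lie n^-=\lie g/\lie b$ extends to an action $\circ$ on $\cA$ by superderivations, and this action preserves $\bI(\lambda)$. Let $\bJ(\lambda)$ be the ideal generated by $\bI'(\lambda')$ and the spaces $\bU(\lie n^+)\circ x_{-\alpha}^{\lambda(h_\alpha)+1}$ for the positive roots $\alpha$ of $\lie s$. The map $V'(\lambda')\to K(\lambda)$ respects the filtrations, and $x_{-\alpha}^{\lambda(h_\alpha)+1}v_\lambda=0$. Hence
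$$\bJ(\lambda)\subseteq\bI(\lambda).$$

\subsection{}
Let $\cO$ be the free supercommutative algebra on variables $\xi_\beta$, $\beta\in R^+$, where $\xi_\beta$ has the parity of $\beta$. For an even vector $v$ in a finite--dimensional graded $\cA$--module we have
\begin{equation}\label{exp}
\exp\Big(\sum_\beta\xi_\beta\otimes x_{-\beta}\Big)(1\otimes v)=\sum_{\bm}\pm\frac{\xi^{\bm}}{\bm!}\otimes x^{\bm}v .
\end{equation}
Let $C(v)\subseteq\cO$ be the space obtained by applying all linear forms to the second factor. It has dimension $\dim\cA v$, and $C(f(v))\subseteq C(v)$ for every module map $f$. Since the exponential is group--like, $C(v\otimes w)$ is the span $C(v)C(w)$ of all products.

We write $C(\lambda)$ for the space attached to $v_\lambda\in\gr K(\lambda)$, and $C'(\lambda')\subseteq\cO'$ for its analogue for $\lie g'$. The map $K(\lambda+\mu)\to K(\lambda)\otimes K(\mu)$ with $v_{\lambda+\mu}\mapsto v_\lambda\otimes v_\mu$ respects the filtrations. The induced map of graded modules is the Cartan map. Consequently
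\begin{equation}\label{prod}
C(\lambda)C(\mu)\subseteq C(\lambda+\mu),\quad\text{with equality if and only if the Cartan map is injective.}
\end{equation}

\section{Lifting PBW bases: the $\lie{osp}(M,2n)$ case}\label{s3}

\subsection{}
The polytope depends only on $n$, $M$ and $\kappa$. Put $N=2n+M$ and $\bar j=N+1-j$. An index $j$ is \emph{fermionic} if $n<j\leq n+M$. The set of \emph{cells} is
$$\Pi=\{(i,j):1\leq i\leq n,\ i\leq j<\bar i\,\}.$$
The cell $(i,j)$ stands for the root $\delta_i+\delta_j$ if $j\leq n$, and for $\delta_i-\delta_{\bar j}$ if $j>n+M$. The $nM$ cells with fermionic $j$ stand for the odd positive roots and are called \emph{odd}. For distinct cells we write
$$(i,j)<(k,l)\quad\text{if $i\leq k$ and $j\geq l$, where $j>l$ is required if $j$ is fermionic.}$$
This is a partial order. For $p=(i,j)$ let $a(p)=i$ and $b(p)=\min(\bar j,n+1)$. Then $a(p)<b(p)$, and both functions increase weakly along chains.

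\begin{defn}\label{poly}
The polytope $P(\kappa)$ consists of all $\bs\in\br_{\geq0}^\Pi$ such that $s_p\leq1$ for every odd cell $p$, and
\begin{equation}\label{chain}
s_{p_1}+\dots+s_{p_r}\leq\kappa_{a(p_1)}-\kappa_{b(p_r)}\quad\text{for every chain }p_1<\dots<p_r.
\end{equation}
We put $S(\kappa)=P(\kappa)\cap\bz^\Pi$.
\end{defn}

\begin{example}
For $n=1$ the poset is a chain with one even cell and $M$ odd cells, and \eqref{chain} reduces to $\sum_ps_p\leq\kappa_1$. This inequality appears in \cite{FK} for the exceptional superalgebras.
\end{example}

Let $\cE$ be the set of $\bs\in\bz_{\geq0}^\Pi$ with $s_p\leq1$ for all odd $p$, and let $\Pi_k=\{p:a(p)\leq k<b(p)\}$. The following proposition contains Theorem~\ref{main}(1).

\begin{prop}\label{mink}
Let $\kappa,\tau$ be partitions with at most $n$ parts.
\begin{enumerate}
\item $P(\kappa)$ is a lattice polytope with the integer decomposition property.
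\item Write $\kappa=\sum_r\varpi_{k_r}$. Every $\bs\in S(\kappa)$ is a sum $\sum_r\mathbf 1_{A_r}$ of indicator functions of antichains $A_r\subseteq\Pi_{k_r}$.
\item $P(\kappa+\tau)\subseteq P(\kappa)+P(\tau)$ and $S(\kappa+\tau)=(S(\kappa)+S(\tau))\cap\cE$.
\end{enumerate}
\end{prop}
\begin{proof}
We use a form of the transfer map of \cite{ABS}. Let $\widehat P(\kappa)\subseteq\br^\Pi_{\geq0}$ be defined by \eqref{chain} alone. Let $Q(\kappa)$ be the set of $(y,z)\in\br^\Pi\times\br^\Pi$ with
$$\kappa_{b(p)}\leq y_p\leq z_p\leq\kappa_{a(p)}\ \text{ for all $p$},\qquad z_q\leq y_p\ \text{ for all $p<q$}.$$
By telescoping, $(y,z)\mapsto z-y$ maps $Q(\kappa)$ into $\widehat P(\kappa)$. Conversely, given $\bs\in\widehat P(\kappa)$, define recursively
$$z_q=\min\big(\{\kappa_{a(q)}\}\cup\{y_p:p<q\}\big),\qquad y_q=z_q-s_q.$$
Then $y_q$ is the minimum of $\kappa_{a(p_1)}-s_{p_1}-\dots-s_{p_r}$ over the chains ending in $q$, so $y_q\geq\kappa_{b(q)}$. Thus the map is onto, and lattice points lift to lattice points.

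The inequalities of $Q(\kappa)$, with or without the conditions $z_p-y_p\leq1$ for odd $p$, bound coordinates and differences of coordinates by integers. Such a system is totally unimodular. It therefore defines a lattice polytope with the integer decomposition property \cite[Chapter 19]{S}. Both properties pass to $\widehat P(\kappa)$ and $P(\kappa)$, because the lattice points of all their dilates lift. This proves (1).

Now lift a lattice point $\bs$ of $\widehat P(\kappa)$ to a lattice point $(y,z)$. For $1\leq r\leq\kappa_1$ put
$$k_r=|\{i:\kappa_i\geq r\}|,\qquad A_r=\{p:y_p<r\leq z_p\}.$$
The inequalities of $Q(\kappa)$ show that $A_r$ is an antichain in $\Pi_{k_r}$. We have $\kappa=\sum_r\varpi_{k_r}$ and $\bs=\sum_r\mathbf 1_{A_r}$, which proves (2).

The indicator function of an antichain in $\Pi_k$ lies in $\widehat P(\varpi_k)$, and the right hand side of \eqref{chain} is linear in $\kappa$. Hence the lattice points of $\widehat P(\kappa+\tau)$ are exactly the sums of a lattice point of $\widehat P(\kappa)$ and one of $\widehat P(\tau)$. Taking convex hulls gives $\widehat P(\kappa+\tau)=\widehat P(\kappa)+\widehat P(\tau)$. All coordinates are non--negative, so a bound $s_p\leq1$ passes from a sum to both summands. This proves (3).
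\end{proof}

For $\bs\in\bz_{\geq0}^\Pi$ put $|\bs|=\sum s_{ij}$ and $w(\bs)=\sum(j-i)^2s_{ij}$. We define a total order $\prec$ by comparing first $|\bs|$, then $w(\bs)$, and then lexicographically. It is a well--order and is compatible with addition.

\subsection{}\label{model}
For the rest of this section $\lie g=\lie{osp}(M,2n)$. Its natural module $W$ has a weight basis $u_1,\dots,u_N$, ordered by increasing weight, in which $u_j$ is odd exactly if $j$ is fermionic. For $i\leq n$ the vectors $u_i$ and $u_{\bar i}$ have weights $-\delta_i$ and $\delta_i$. The invariant form pairs $u_j$ with $u_{\bar j}$ and identifies $\lie g$ with the supersymmetric square $S^2W$. For $j\neq\bar i$, a non--zero product $u_iu_j$ sends $u_{\bar j}$ and $u_{\bar i}$ to non--zero multiples of $u_i$ and $u_j$ respectively, and it kills the other basis vectors. The subalgebra $\lie b$ is spanned by the $u_iu_j$ with $i+j>N$.

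Let $x_{ij}$ be the class of $u_iu_j$ in $\lie n^-=\lie g/\lie b$. For $i\leq j$ there are three cases. If $(i,j)\in\Pi$, then $x_{ij}$ is the negative root vector of this cell. If $i$ and $j$ are both fermionic, then $x_{ij}\in\lie n'^-$. Otherwise $x_{ij}=0$. For $\bs\in\cE$ we put $x^{\bs}=\prod_px_p^{s_p}$, with the factors in any fixed order.

Let $\bi$ be a multiset of $2d$ indices in which no fermionic index is repeated. We denote by $H(\bi)\in\cA$ the image of $\prod_{i\in\bi}u_i$ under the natural maps
$$S^{2d}W\longrightarrow S^d(S^2W)=S^d\lie g\longrightarrow S^d(\lie g/\lie b).$$
Up to a non--zero factor, $H(\bi)$ is the signed sum of the products $x_{k_1l_1}\cdots x_{k_dl_d}$ over all perfect matchings of the $2d$ entries of $\bi$. It is a super version of the hafnian.

\begin{lem}\label{rel}
\begin{enumerate}
\item If $a\leq n$ and all entries of $\bi$ lie in $[a,\bar a)$, then $H(\bi)\in\bU(\lie n^+)\circ x_{aa}^d$.
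\item If $a<b\leq n$, $i_1,\dots,i_d\in[a,b)$ and $j_1,\dots,j_d\in[\bar b,\bar a)$, then the permanent $\sum_\sigma x_{i_1j_{\sigma(1)}}\cdots x_{i_dj_{\sigma(d)}}$ lies in $\bU(\lie n^+)\circ x_{a\bar b}^d$.
\end{enumerate}
\end{lem}
\begin{proof}
The spaces $W_a=\langle u_i:i\geq a\rangle$ are $\lie b$--stable, and $W_aW_{\bar a}\subseteq\lie b$. Hence $H$ induces an $\lie n^+$--map $S^{2d}(W_a/W_{\bar a})\to\cA$. For $a<j<\bar a$, the element $u_ju_{\bar a}\in\lie n^+$ acts on the source as a non--zero multiple of $u_j\,\partial/\partial u_a$. So the source is generated by $u_a^{2d}$, and (1) follows.

In the same way, the permanents define an $\lie n^+$--map $S^d(W_a/W_b)\otimes S^d(W_{\bar b}/W_{\bar a})\to\cA$. For $a<j<b$, the elements $u_ju_{\bar a}$ and $u_bu_{\bar j}$ of $\lie n^+$ act on the source as non--zero multiples of $u_j\,\partial/\partial u_a$ and $u_{\bar j}\,\partial/\partial u_{\bar b}$. So the source is generated by $u_a^d\otimes u_{\bar b}^d$, and (2) follows.
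\end{proof}

These relations give a straightening law over $\cA'$.

\begin{prop}\label{str}
For every dominant $\lambda=(\kappa,\lambda')$ and every $\bs\in\cE$ we have
$$x^{\bs}\in\bJ(\lambda)+\sum_{\bt\in S(\kappa),\ \bt\preceq\bs}x^{\bt}\cA'.$$
In particular,
\begin{equation}\label{upper}
\dim K(\lambda)\leq\dim\cA/\bJ(\lambda)\leq|S(\kappa)|\cdot\dim V'(\lambda').
\end{equation}
\end{prop}
\begin{proof}
By induction on $\prec$, it suffices to show for $\bs\notin S(\kappa)$ that $x^{\bs}\in\bJ(\lambda)+\sum_{\bt\prec\bs}x^{\bt}\cA'$. Choose a chain $p_1<\dots<p_r$ for which \eqref{chain} fails, and put $a=a(p_1)$, $b=b(p_r)$ and $d=\kappa_a-\kappa_b+1$. Then $x^{\bs}$ has a divisor of degree $d$ supported on the chain. Since $\prec$ is compatible with addition, we may replace $x^{\bs}$ by this divisor. Thus
$$x^{\bs}=\pm x_{i_1j_1}\cdots x_{i_dj_d},\qquad a\leq i_1\leq\dots\leq i_d\leq j_d\leq\dots\leq j_1<\bar a .$$
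No fermionic index is repeated, because $\bs\in\cE$ and distinct odd cells of one column are incomparable.

If $b=n+1$, let $F$ be the element $H(\bi)$ formed from these $2d$ indices. If $b\leq n$, then $i_d<b$ and $j_d\geq\bar b$, and we let $F$ be the permanent. By Lemma~\ref{rel}, $F\in\bJ(\lambda)$. In both cases $F$ is a signed sum over matchings of the $2d$ indices. The matchings which produce the nested pairs $(i_1,j_1),\dots,(i_d,j_d)$ differ by permutations of equal, hence non--fermionic, indices. They contribute with the same sign, so $x^{\bs}$ occurs in $F$ with a non--zero coefficient.

Among all matchings, only the nested ones maximize the sum of the squared differences of the pairs. Indeed, a matching without a pair $\{i_1,j_1\}$ contains two pairs $\{i_1,k\}$ and $\{l,j_1\}$ with $k<j_1$ and $l>i_1$. Replacing them by $\{i_1,j_1\}$ and $\{k,l\}$ increases the sum by $2(l-i_1)(j_1-k)>0$. So a maximizing matching contains $\{i_1,j_1\}$, and we continue by induction on $d$.

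Every other non--zero term of $F$ is therefore of one of two kinds. It may contain a factor from $\lie n'^-$, and then it lies in $x^{\bt}\cA'$ with $|\bt|<d$. Otherwise it is a multiple of $x^{\bt}$ with $|\bt|=d$ and $w(\bt)<w(\bs)$. In both cases $\bt\prec\bs$.
\end{proof}

\subsection{}
We write $\xi_{ij}=\xi_{ji}\in\cO$ for the variable of the cell $(i,j)$.

\begin{lem}\label{fund}
For every antichain $A\subseteq\Pi_k$, the space $C(\varpi_k,0)$ contains a polynomial in the variables $\xi_p$, $p\in\Pi$, whose least monomial for $\prec$ is $\prod_{p\in A}\xi_p$.
\end{lem}
\begin{proof}
The vector $v=u_{\bar1}\wedge\dots\wedge u_{\bar k}$ of the super exterior power $\Lambda^kW$ is a highest weight vector of weight $(\varpi_k,0)$. Filter $W$ by placing $W_{\bar k}$ in degree $0$ and $W$ in degree $1$. The map $K(\varpi_k,0)\to\Lambda^kW$ respects the induced filtrations. Hence $C(v)\subseteq C(\varpi_k,0)$, where $v$ is now viewed in the $\cA$--module $\Lambda^k(W_{\bar k}\oplus W/W_{\bar k})$. In this module \eqref{exp} equals
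$$\bigwedge_{i=1}^k\Big(u_{\bar i}+\sum_{j<\bar k}c_{ij}\,\xi_{ij}u_j\Big)\qquad\text{with all }c_{ij}\in\bc\setminus\{0\}.$$

We have $\Pi_k=\{(i,j)\in\Pi:i\leq k,\ j<\bar k\}$. The antichain $A$ consists of cells $(i_1,j_1),\dots,(i_r,j_r)$ with $i_1<\dots<i_r$ and $j_1\leq\dots\leq j_r$, where only fermionic $j$'s can repeat. So the wedge product of $u_{j_1},\dots,u_{j_r}$ and of the $u_{\bar i}$ with $i\in[1,k]\setminus\{i_1,\dots,i_r\}$ is a basis vector. Its coefficient is a linear combination, with non--zero scalars, of the products $\xi_{i_1l_1}\cdots\xi_{i_rl_r}$, where $(l_1,\dots,l_r)$ runs over the distinct rearrangements of $(j_1,\dots,j_r)$. As the $i_t$ increase strictly, $\sum_t(l_t-i_t)^2$ attains its minimum only at the increasing arrangement. This coefficient is the required polynomial.
\end{proof}

\subsection{Proof of Theorem~\ref{main}(2) and (4)}
Both parts follow once we know that \eqref{upper} consists of equalities. Indeed, the first equality gives $\bI(\lambda)=\bJ(\lambda)$, and the second shows that the generators $x^{\bs}v_\lambda$, $\bs\in S(\kappa)$, are free over $\gr V'(\lambda')$.

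Let first $\lambda'=0$. Decompose $\bs\in S(\kappa)$ as in Proposition~\ref{mink}(2), and multiply the corresponding polynomials of Lemma~\ref{fund}. By \eqref{prod} the product lies in $C(\kappa,0)$. Since $\bs\in\cE$, the monomial $\xi^{\bs}$ is non--zero, so it is the least monomial of the product. These products are therefore linearly independent. Together with \eqref{upper} this gives $\dim K(\kappa,0)=|S(\kappa)|$ for every partition $\kappa$.

Now let $\kappa_n\geq M-1$. Lemma~\ref{dim} for $(\kappa,0)$ gives $d(\kappa)=|S(\kappa)|$. The same lemma for $(\kappa,\lambda')$ then gives $\dim K(\lambda)=|S(\kappa)|\dim V'(\lambda')$.\qed

\subsection{Proof of Theorem~\ref{main}(3)}\label{cartan}
By part (2), $\cA'v_\lambda\cong\gr V'(\lambda')$, and likewise for $\mu$ and $\lambda+\mu$. The Cartan map of $\lie g'$ is thus a restriction of that of $\lie g$. This proves one implication.

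For the converse, write a non--zero element of $\cO$ as $\sum_{\bs\in\cE}\xi^{\bs}h_{\bs}$ with $h_{\bs}\in\cO'$. Its \emph{initial term} is the non--zero summand with the least $\bs$. We claim that for $\bs\in S(\kappa)$ and $0\neq h\in C'(\lambda')$, some element of $C(\lambda)$ has initial term $\xi^{\bs}h$.

Let $h$ come from the linear form $\psi$ on $\gr V'(\lambda')$. By part (2) there is a linear form $\varphi$ on $\gr K(\lambda)$ with $\varphi(x^{\bs}yv_\lambda)=\psi(yv_{\lambda'})$ for $y\in\cA'$, which vanishes on $x^{\bt}\cA'v_\lambda$ for all $\bt\in S(\kappa)\setminus\{\bs\}$. By Proposition~\ref{str}, it vanishes on $x^{\bt}\cA'v_\lambda$ for every $\bt\in\cE$ with $\bt\prec\bs$. Applying a suitable multiple of $\varphi$ to \eqref{exp} proves the claim.

By Proposition~\ref{mink}(3), each $\bs\in S(\kappa+\tau)$ is a sum of a point of $S(\kappa)$ and a point of $S(\tau)$. Fix one such decomposition, and take sums of products of the elements just constructed. This shows that $\xi^{\bs}h$ is the initial term of an element of $C(\lambda)C(\mu)$ for every non--zero $h\in C'(\lambda')C'(\mu')$. Hence
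$$\dim C(\lambda)C(\mu)\geq|S(\kappa+\tau)|\cdot\dim C'(\lambda')C'(\mu').$$
If the Cartan map of $\lie g'$ is injective, the right hand side equals $\dim K(\lambda+\mu)$ by part (2). Now apply \eqref{prod}.\qed

\begin{rem}
Lifting the basis gives $K(\lambda)=\bigoplus_{\bs\in S(\kappa)}x^{\bs}V'(\lambda')$ for admissible $\lambda$. So every basis of $V'(\lambda')$ extends to a basis of $K(\lambda)$. With Makhlin's polytopes for $\lie{so}_{2m+1}$ \cite{M1} one obtains monomial bases of $K(\lambda)$, parametrized by the lattice points of a polytope, for all $B(m,n)$. His bases belong to a weighted filtration, so this statement concerns $K(\lambda)$ and not $\gr K(\lambda)$.
\end{rem}

\section{Lifting PBW bases: the exceptional cases}\label{s4}

\subsection{}\label{rankone}
Let $\lie g$ be any superalgebra of type II with $n=1$, and put $k=\kappa_1$. Let $x_{11}$ span $\lie g_{-2}$, and let $x_{1j}$, $2\leq j\leq M+1$, be a basis of root vectors of $\lie g_{-1}$. The odd part of $\lie g$ is a sum of two--dimensional modules over $\lie s=\lie{sl}_2$. So there is a basis $e_2,\dots,e_{M+1}$ of $\lie g_1$ with $e_j\circ x_{11}=x_{1j}$. The grading shows that $e_j\circ\lie g_{-1}\subseteq\lie n'^-$ and $e_j\circ\lie n'^-=0$. Moreover, $\lie n^+_{\bar0}\circ x_{11}=0$. By the PBW theorem, $\bU(\lie n^+)\circ x_{11}^{k+1}$ is spanned by the elements
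\begin{equation}\label{gens}
e_{j_1}\cdots e_{j_r}\circ x_{11}^{k+1},\qquad j_1<\dots<j_r,\quad 0\leq r\leq M.
\end{equation}

\subsection{Proof of Theorem~\ref{main} for $D(2,1;\alpha)$, $G(3)$ and $F(4)$}
Part (1) is contained in Proposition~\ref{mink}. For $r\leq k+1$, the element \eqref{gens} is a non--zero multiple of $x_{11}^{k+1-r}x_{1j_1}\cdots x_{1j_r}$ plus monomials of degree $k+1$ with a factor from $\lie n'^-$. Since $S(k)=\{\bs\in\cE:|\bs|\leq k\}$, this proves Proposition~\ref{str} for $\lie g$. Counting by the number $r$ of odd factors, we find
$$|S(k)|=\sum_{r=0}^k\binom Mr(k-r+1)=d(k).$$
By Lemma~\ref{dim}, \eqref{upper} consists of equalities for $k\geq M-1$. This gives parts (2) and (4). The proof of part (3) in Section~\ref{cartan} applies without change.\qed

\subsection{Proof of the corollary}
The Lie algebras $\lie g'$ in parts (1) and (2) are $\lie{sl}_2$, $\lie{sl}_2\oplus\lie{sl}_2$, $\lie{sp}_4$, $\lie{sl}_4$, $G_2$, $\lie{so}_7$ and $\lie{so}_8$. For each of them, $\gr V'(\lambda')$ has a monomial basis whose set $S'(\lambda')$ of exponents consists of the lattice points of a convex polytope, we have $S'(\lambda'+\mu')=S'(\lambda')+S'(\mu')$, and the Cartan maps are injective. See \cite{FFL1,FFL2} for types $A$ and $C$, \cite[Theorem 5.2]{BK} for $\lie{so}_7$, \cite{G1} for $G_2$ and \cite{G2} for $\lie{so}_8$. In the last two cases $S'(\lambda')$ is the set of least exponents of the elements of $C'(\lambda')$ for a monomial order refining the degree, so the injectivity follows from the Minkowski property and \eqref{prod}.

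Put $P(\lambda)=P(\kappa)\times\operatorname{conv}S'(\lambda')$. Then (i)--(iii) follow from Theorem~\ref{main}(1)--(3). Statement (iv) holds for $\lie g'$ in types $A$ and $C$ by \cite{FFL1,FFL2}, and for $G_2$ by \cite[Theorem 3.3]{BK}. Theorem~\ref{main}(4) transfers it to $\lie g$. Part (3) of the corollary is the case $\gr V'(0)=\bc$ of Theorem~\ref{main}.\qed

\section{The remaining typical weights}\label{s5}

\subsection{Proof of Theorem~\ref{sharp}(1)}
We show that $\bJ(\lambda)\neq\bI(\lambda)$. Then Theorem~\ref{main}(4) fails, and by \eqref{upper} so does Theorem~\ref{main}(2). Statement (iv) fails as well, since the ideal described there is contained in $\bJ(\lambda)$. Indeed, the root vectors of $\lie n^+$ outside $\lie g'$ act as zero on $\cA'$, so $\bI'(\lambda')$ is $\lie n^+$--stable.

Suppose first that $n=1$, and use the notation of Section~\ref{rankone}. Give $\lie n'^-$, $\lie g_{-1}$ and $\lie g_{-2}$ the \emph{levels} $0$, $1$ and $2$. The ring $\overline{\cA}=\cA/\cA\,\bI'(\lambda')$ has level generating function $\dim V'(\lambda')\,(1+q)^M/(1-q^2)$. By \eqref{rho} and \eqref{char}, that of $V(\lambda)$ is
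$$\dim V'(\lambda')\,\frac{(1+q)^M(1-q^\ell)}{1-q^2},\qquad \ell=2k+2-M.$$
This is a non--zero polynomial in $q$, so $\ell\geq1$. The hypothesis $k\leq M-2$ means that $\ell\leq k$. Comparing the two series, we see that the image of $\bI(\lambda)$ in $\overline{\cA}$ has dimension $\dim V'(\lambda')$ in level $\ell$.

The element \eqref{gens} has level $2k+2-r$. This is at least $\ell$, with equality only for the single element $z$ with $r=M$. Hence the image of $\bJ(\lambda)$ in level $\ell$ is $\gr V'(\lambda')\cdot z$. The degree $k+1$ of $z$ exceeds its level, so every monomial of $z$ has a factor from $\lie n'^-$. Therefore the top degree component of $\gr V'(\lambda')$ annihilates $z$ in $\overline{\cA}$. The image of $\bJ(\lambda)$ in level $\ell$ thus has dimension less than $\dim V'(\lambda')$, and $\bJ(\lambda)\neq\bI(\lambda)$.

Now let $\lie g=\lie{osp}(M,2n)$ with $n>1$. Put $\lie l=S^2\langle u_n,\dots,u_{\bar n}\rangle\cong\lie{osp}(M,2)$, and let $\pi:\cA\to\cA_{\lie l}$ be the homomorphism which kills the $x_{ij}$ with $i<n$ and fixes the other root vectors. The weight spaces of $V(\lambda)$ with $\delta_i$--coordinate $\kappa_i$ for all $i<n$ add up to $\bU(\lie n^-\cap\lie l)v_\lambda$. This is the simple $\lie l$--module of highest weight $(\kappa_n,\lambda')$, and it is typical by \eqref{rho}. Let $\bI_{\lie l}$ and $\bJ_{\lie l}$ be its two ideals. Only monomials in $\lie n^-\cap\lie l$ contribute to these weight spaces, so $\pi(\bI(\lambda))=\bI_{\lie l}$. By the case $n=1$, it remains to show that $\pi(\bJ(\lambda))\subseteq\bJ_{\lie l}$.

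The span of the $x_{ij}$ with $j\geq\bar n$ is the image of $WW_{\bar n}$, so it is $\lie n^+$--stable. It is killed by $\pi$. Hence $\pi$ kills the generators of $\bJ(\lambda)$ attached to the roots $\delta_a-\delta_b$.

For the other roots put $d=\kappa_n+1$, and consider the ideal of $S(\lie g)$ generated by the image of $S^{2d}W$. It is $\lie g$--stable and contains $(u^2)^d$ for every even $u\in W$. In particular it contains $(u_a^2)^{\kappa_a+1}$. It also contains $(u_au_b)^{\kappa_a+\kappa_b+1}$ for $a<b\leq n$, because $4u_au_b=(u_a+u_b)^2-(u_a-u_b)^2$ and $\kappa_a+\kappa_b+1\geq2d-1$. So the generators attached to $2\delta_a$ and $\delta_a+\delta_b$ lie in the ideal of $\cA$ generated by the $H(\bi)$ of degree $d$. Finally, $\pi(H(\bi))=0$ unless all entries of $\bi$ lie in $[n,\bar n)$. In that case $H(\bi)\in\bJ_{\lie l}$ by Lemma~\ref{rel}(1), applied to $\lie l$.\qed

\subsection{Proof of Theorem~\ref{sharp}(2)}
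Here $M=2m+1$. Let $h_1,\dots,h_m$ be the simple coroots of $\lie g'$. Take $\kappa$ with $\kappa_n=m$, and take $\lambda'$ with all $l_i=\lambda'(h_i)$ positive. Then $V(\lambda)$ is finite--dimensional and $2\lambda$ is admissible. The isotropic roots are $\pm\delta_i\pm\epsilon_j$, so $\lambda$ and $2\lambda$ are typical as soon as the $l_i$ are large enough.

By Lemma~\ref{rel}(1), $H(n,n+1,\dots,n+M)\in\bI(\lambda)$. These $2m+2$ indices have sum $(m+1)N$, and $x_{ij}=0$ for $i+j>N$. So only the matching in which every pair has sum $N$ contributes. We obtain
\begin{equation}\label{mono}
\theta f_1\cdots f_m\in\bI(\lambda),\qquad\text{where }\ \theta=x_{n,n+M},\quad f_i=x_{n+i,n+M-i}.
\end{equation}
Here $\theta$ belongs to the odd simple root, and $f_1,\dots,f_m$ belong to the simple roots of $\lie g'$.

Consider the monomial $y=\theta\prod_if_i^{2l_i}$. In any factorization of $y$ into two monomials, one factor is divisible by some $f_i^{l_i+1}$ or equals $\theta\prod_if_i^{l_i}$. By \eqref{mono}, one factor always lies in $\bI(\lambda)$. In particular $y(v_\lambda\otimes v_\lambda)=0$ in $\gr V(\lambda)\otimes\gr V(\lambda)$.

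On the other hand, the defining relations of $V'(2\lambda')$ give
$$V'(2\lambda')\big/[\lie n'^-,\lie n'^-]V'(2\lambda')=\bc[f_1,\dots,f_m]\big/\big(f_1^{2l_1+1},\dots,f_m^{2l_m+1}\big),$$
and the PBW filtration induces the degree filtration on this quotient. Hence $\prod_if_i^{2l_i}\notin\bI'(2\lambda')$. The exponent of $\theta$ lies in $S(2\kappa)$, so $y\notin\bI(2\lambda)$ by Theorem~\ref{main}(2). Thus (iii) fails.

The degree of $y$ equals the height of the corresponding sum of roots, so $y$ is the only monomial of its weight and degree. It therefore belongs to every monomial basis of $\gr V(2\lambda)$. We have seen that it is not a product of two monomials which are non--zero in $\gr V(\lambda)$. Hence (i) fails for every choice of monomial bases.\qed

\section{Appendix: The Cartan map in type $E_7$}\label{s6}

In this section $\lie g$ is the simple Lie algebra of type $E_7$, with the Bourbaki numbering of the simple roots. We use the following classical fact; see \cite[Section 5]{AOP}. In $\Lambda^3\bc^7$, the closure of the set of sums of three decomposable vectors is a hypersurface of degree $7$, defined by an $SL_7$--invariant polynomial $\Delta$.

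\begin{prop}
The Cartan map $\gr V(2\varpi_2)\to\gr V(\varpi_2)\otimes\gr V(\varpi_2)$ is not injective.
\end{prop}
\begin{proof}
Grade $\lie g=\lie g_{-2}\oplus\dots\oplus\lie g_2$ by the coefficient of $\alpha_2$. Then $\lie g_0\cong\lie{gl}_7$ and $\lie g_{-1}\cong\Lambda^3\bc^7$, and $x_{-\alpha_2}$ is a decomposable vector. Give $\lie g_{-1}$ level $1$ and $\lie g_{-2}$ level $2$. In $\gr V(m\varpi_2)$ the degree is at most the level. Let $T_m$ be the sum of the components where the two are equal. The Cartan map sends $T_2$ into $T_1\otimes T_1$.

The monomials in $\lie g_{-1}\oplus\lie g_{-2}$ whose degree is less than their level are those with a factor from $\lie g_{-2}$. Moreover, $V(m\varpi_2)$ is the quotient of the parabolic Verma module by the submodule generated by $x_{-\alpha_2}^{m+1}v_{m\varpi_2}$. Therefore
$$T_m\cong V(m\varpi_2)/\lie g_{-2}V(m\varpi_2)\cong S(\lie g_{-1})\big/\big(x^{m+1}:x\text{ decomposable}\big).$$
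The dual of $T_m$ is the space of polynomials $F$ on $\Lambda^3\bc^7$ with $\partial_x^{m+1}F=0$ for all decomposable $x$.

Let $F\in T_1^*$ be homogeneous of degree $4$, and let $x_1,x_2,x_3$ be decomposable. The quartic $F(t_1x_1+t_2x_2+t_3x_3)$ has degree at most $1$ in each $t_i$, so it is zero. Thus $F$ vanishes on a hypersurface of degree $7$, and $F=0$. It follows that $T_1$ lies in degrees at most $3$, and $T_1\otimes T_1$ in degrees at most $6$.

It remains to show that $\Delta\in T_2^*$, for then $T_2$ is non--zero in degree $7$. Let $p_{ijk}$ be the coordinates on $\Lambda^3\bc^7$. By invariance, each index occurs exactly three times in every monomial of $\Delta$. So $\Delta$ has degree at most $3$ in $p_{123}$, and the coefficient of $p_{123}^3$ is an $SL_4$--invariant quartic on $\Lambda^3\langle e_4,\dots,e_7\rangle$. This quartic is zero, because $SL_4$ has a dense orbit there. Hence $\partial_x^3\Delta=0$ for $x=e_1\wedge e_2\wedge e_3$, and by invariance for every decomposable $x$.
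\end{proof}

\begin{thebibliography}{99}
\bibitem{AOP} H. Abo, G. Ottaviani and C. Peterson, \emph{Non-defectivity of Grassmannians of planes}, J. Algebraic Geom. 21 (2012); arXiv:0901.2601.
\bibitem{A} I. Ahmad, \emph{Flat degenerations of flag supermanifolds for basic Lie superalgebras}, arXiv:2504.19946.
\bibitem{AE} I. Ahmad and P. Enugandla, \emph{FFLV bases for covariant representations of $\mathfrak{gl}(m|n)$}, arXiv:2607.11133.
\bibitem{ABS} F. Ardila, T. Bliem and D. Salazar, \emph{Gelfand--Tsetlin polytopes and Feigin--Fourier--Littelmann--Vinberg polytopes as marked poset polytopes}, J. Combin. Theory Ser. A 118 (2011).
\bibitem{BK} T. Backhaus and D. Kus, \emph{The PBW filtration and convex polytopes in type $B$}, J. Pure Appl. Algebra 223 (2019); arXiv:1504.06522.
\bibitem{FFL1} E. Feigin, G. Fourier and P. Littelmann, \emph{PBW filtration and bases for irreducible modules in type $A_n$}, Transform. Groups 16 (2011).
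\bibitem{FFL2} E. Feigin, G. Fourier and P. Littelmann, \emph{PBW filtration and bases for symplectic Lie algebras}, Int. Math. Res. Not. (2011).
\bibitem{FFL3} E. Feigin, G. Fourier and P. Littelmann, \emph{Favourable modules: filtrations, polytopes, Newton--Okounkov bodies and flat degenerations}, Transform. Groups 22 (2017).
\bibitem{FK} G. Fourier and D. Kus, \emph{PBW degenerations of Lie superalgebras and their typical representations}, J. Lie Theory 31 (2021), 313--334; arXiv:1810.12012.
\bibitem{G1} A. A. Gornitskii, \emph{Essential signatures and canonical bases of irreducible representations of the group $G_2$}, Math. Notes 97 (2015).
\bibitem{G2} A. A. Gornitskii, \emph{Essential signatures and canonical bases for irreducible representations of $D_4$}, arXiv:1507.07498.
\bibitem{K} V. Kac, \emph{Representations of classical Lie superalgebras}, Lecture Notes in Math. 676, Springer, 1978, 597--626.
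\bibitem{Ko} B. Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. 74 (1961), 329--387.
\bibitem{M1} I. Makhlin, \emph{FFLV-type monomial bases for type $B$}, Algebr. Comb. 2 (2019), 305--322.
\bibitem{M2} I. Makhlin, \emph{PBW degenerate Schubert varieties: Cartan components and counterexamples}, arXiv:1904.03721.
\bibitem{P} I. Penkov, \emph{Borel--Weil--Bott theory for classical Lie supergroups}, J. Soviet Math. 51 (1990).
\bibitem{S} A. Schrijver, \emph{Theory of linear and integer programming}, Wiley, 1986.
\end{thebibliography}
\end{document}
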